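\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\E{{\mathbb E}}
\def\prob{{\mathbb P}}
\def\reals{{\mathbb R}}
\def\SDP{{\sf SDP}}
\def\PSD{{\sf PSD}}
\def\Tr{{\sf Tr}}
\def\sG{{\sf G}}
\def\sT{{\sf T}}
\def\cT{{\mathcal T}}
\def\dist{{\rm dist}}
\def\id{{\rm I}}
\def\bA{{\boldsymbol A}}
\def\bAc{\overline{\boldsymbol A}}
\def\bD{{\boldsymbol D}}
\def\bK{{\boldsymbol K}}
\def\bM{{\boldsymbol M}}
\def\bN{{\boldsymbol N}}
\def\bX{{\boldsymbol X}}
\def\bZ{{\boldsymbol Z}}
\def\bL{{\boldsymbol \Lambda}}
\def\bone{{\boldsymbol 1}}
\def\bfe{{\boldsymbol e}}
\def\bh{{\boldsymbol h}}
\def\bp{{\boldsymbol p}}
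\def\bq{{\boldsymbol q}}
\def\bv{{\boldsymbol v}}
\def\bw{{\boldsymbol w}}
\def\bx{{\boldsymbol x}}

\title{Semidefinite Programs on Sparse Random Graphs:\\
A Short Proof by Deleting One Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bA$ be the adjacency matrix of an Erd\H{o}s--R\'enyi graph with $n$
vertices and average degree $d$. Montanari and Sen proved that the maximum of
$\<\bA-\E\bA,\bX\>$ over positive semidefinite $\bX$ with unit diagonal is
$(2+o_d(1))\,n\sqrt d$, with exponentially high probability. They also proved
that, for large $d$, this semidefinite program detects a planted bisection
almost down to the information-theoretic threshold. We give short,
self-contained proofs of both theorems, with explicit error terms.

The main step is the inequality
$\E\,\SDP(\bM)\le 2\,(n\,\E\|\bM\|_F^2)^{1/2}$, which holds for every
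symmetric $n\times n$ matrix with zero diagonal and independent centered
entries. Its proof takes less than a page: add a log-determinant barrier,
and check that deleting one entry of $\bM$ barely moves the same entry of the
optimizer. The lower bounds come from one explicit feasible point, evaluated
on a Galton--Watson tree. No random matrix theory, Grothendieck inequality,
interpolation or path counting is used.
\end{abstract}

\section{Introduction and main results}

\subsection{Background}

Let $G\sim\sG(n,d/n)$ be the random graph on $[n]$ in which each pair is an
edge independently with probability $d/n$, and let $\bA$ be its adjacency
matrix. The entries of $\bA-\E\bA$ have variance close to $d/n$, so the
semicircle law suggests a top eigenvalue near $2\sqrt d$. For fixed $d$ this
is false. A vertex of degree $k$ produces an eigenvalue of order $\sqrt k$,
and the maximum degree diverges with $n$.

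The offending eigenvectors live on few vertices. One can exclude them by
giving every vertex the same weight, which leads to the semidefinite program
(SDP)
\begin{align}
\SDP(\bM)\equiv\max_{\bX\in\PSD_1(n)}\<\bM,\bX\>\,,\qquad
\PSD_1(n)\equiv\{\bX\succeq0:\ X_{ii}=1\ \ \forall i\in[n]\}\,.
\end{align}
Montanari and Sen \cite{MS16} showed that this restores the constant $2$.
The known proofs obtain the constant from the spectrum of an auxiliary random
matrix, which is Gaussian in \cite{MS16} and non-backtracking in \cite{FM17}.
Here it arises as the minimum of $\mu+d/\mu$ over $\mu>0$. The first term is
the cost of regularizing the SDP with strength $\mu$. The second measures how
well the regularized optimizer can adapt to the noise.

\subsection{Main results (I): Erd\H{o}s--R\'enyi graphs}

The following statement contains \cite[Theorem 1]{MS16}.

\begin{theorem}\label{thm:ER}
Let $d\ge1$, $G\sim\sG(n,d/n)$, and let $\bM$ be either $\bA-\E\bA$ or
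$-(\bA-\E\bA)$. Then $\E\,\SDP(\bM)\le2n\sqrt d$ for every $n\ge d$.
Moreover, for each $\eps>0$ there is $C=C(d,\eps)$ such that, with
probability at least $1-Ce^{-n/C}$,
\begin{align}\label{eq:ER}
2\sqrt d\,\Big(1-\frac1{d+1}\Big)-\eps\ \le\ \frac1n\SDP(\bM)\ \le\
2\sqrt d+\eps\,.
\end{align}
\end{theorem}

\begin{remark}
The choice $\eps=1/\sqrt d$ gives $|n^{-1}\SDP(\bM)-2\sqrt d|\le3/\sqrt d$.
The error term in \cite{MS16} is $O(d^{2/5}\log d)$.
\end{remark}

\subsection{Main results (II): Hidden partition problem}

Let $n$ be even and $a\ge b\ge0$. To sample $G\sim\sG(n,a/n,b/n)$, draw labels
$\bx\in\{+1,-1\}^n$ uniformly subject to $\sum_ix_i=0$. Then join each pair
$\{i,j\}$ independently, with probability $a/n$ if $x_i=x_j$ and $b/n$
otherwise. Put
\begin{align}
d=\frac{a+b}2\,,\qquad \lambda=\frac{a-b}{\sqrt{2(a+b)}}\,,\qquad
\bAc=\bA-\frac dn\bone\bone^{\sT}\,.
\end{align}
The task is to tell this model from $\sG(n,d/n)$, given one graph. For
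$\lambda<1$ no test has vanishing error probability \cite{MNS15}. The test
$T_\delta$ of \cite{MS16} reports a hidden partition exactly when
\begin{align}
\SDP(\bAc)\ge2(1+\delta)\,n\sqrt d\,.
\end{align}
Our second theorem is \cite[Theorem 3]{MS16}, with explicit constants.

\begin{theorem}\label{thm:Test}
For $\eps>0$, set
\begin{align}
\gamma=\frac1{160}\Big(\frac{\eps}{1+\eps}\Big)^4\,,\qquad
\delta_*=\frac\gamma8\,,\qquad d_*=\frac{12}{\gamma}\,.
\end{align}
If $\lambda\ge1+\eps$ and $d\ge d_*$, then the two error probabilities of
$T_{\delta_*}$ sum to at most $Ce^{-n/C}$, where $C=C(a,b)$.
\end{theorem}

Section \ref{sec:Related} describes earlier proofs and the ideas we borrow.
Section \ref{sec:Strategy} states the ingredients, and Section
\ref{sec:Other} records two consequences. The appendices contain complete
proofs. We do not revisit the separate results of \cite{MS16} on regular
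graphs, rounding, and more than two communities.

\subsection{Notations}

For matrices, $\<\bM,\bX\>=\Tr(\bM^{\sT}\bX)$ and
$\|\bM\|_F^2=\<\bM,\bM\>$. The standard basis vectors are $\bfe_i$, the
all-ones vector is $\bone$, and $\dist$ is the graph distance. In limits
$n\to\infty$ the parameters $a,b,d$ stay fixed. We regard $\sG(n,d/n)$ as the
case $a=b$ of the hidden partition model. The labels then play no role, and
$n$ may be odd.

\section{Further related literature}\label{sec:Related}

Gu\'edon and Vershynin \cite{GV16} used Grothendieck's inequality to bound
$\SDP(\bA-\E\bA)$ by a constant multiple of $n\sqrt d$. To reach the constant
$2$, Montanari and Sen \cite{MS16} prove a higher-rank Grothendieck
inequality, pass to a spin model at positive temperature, interpolate to a
Gaussian matrix, and study the eigenvectors of its rank-one deformation.

The closest later work is that of Fan and Montanari \cite{FM17}. They prove
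the upper bound $2\sqrt d\,(1-1/(2d))$ for $n^{-1}\SDP(\bAc)$, which is
sharper than ours in the second-order term. Their dual witness is built from
the non-backtracking matrix, and its feasibility requires an argument in the
style of the trace method of Bordenave, Lelarge and Massouli\'e \cite{BLM18}.
Banks and Trevisan \cite{BT19} bound the related vector chromatic number by a
short argument, which takes the spectral theorem of \cite{BLM18} as input.
Theorem \ref{thm:Var} below replaces all of this spectral work.

The lower bound in \eqref{eq:ER}, and the vectors that attain it, are due to
\cite{FM17}. They descend from the Gaussian waves of \cite{CGHV15}. We only
shorten their analysis, by a standard ball-growing argument. For the hidden
partition model we combine these vectors with the Kesten--Stigum martingale
\cite{KS66}. The form of the combination, a small rank-one term plus a
rescaled feasible point, is taken from the Gaussian analysis in \cite{MS16}.
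A local construction that uses the labels already appears in \cite{FM17}. It
gives $2+(\lambda-1)^2/(\lambda\sqrt d)-C/d$ for the normalized value, and
hence detection for $\lambda>1+Cd^{-1/4}$. Theorem \ref{thm:Test} needs a gap
above $2$ that does not shrink with $d$, and our construction provides one.

The upper bound draws on learning theory. Christiano \cite{Chr14} showed that
the log-determinant is strongly concave with respect to individual matrix
entries; see also \cite{ACLR15,MHT17}. Chen and Zhang \cite{CZ26} recently
applied this property to the inertia bound of random graphs. That a stable
optimizer cannot overfit is the principle of Bousquet and Elisseeff
\cite{BE02}, and the duality gap of the barrier is a textbook fact
\cite[Chapter 11]{BV04}. What we add is that on $\PSD_1(n)$ these ideas can be
combined without losing any constant factor. We have not found Theorem
\ref{thm:Var} in the literature.

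\section{Proof strategy}\label{sec:Strategy}

There are three steps.
\begin{description}
\item[Step 1: Regularize.] A log-determinant barrier makes the optimizer
stable under the deletion of an edge. This bounds the expected SDP value from
above (Section \ref{sec:Upper}).
\item[Step 2: Construct.] We assign to each vertex a unit vector that depends
on a bounded neighborhood. This bounds the expected value from below in both
models (Section \ref{sec:Lower}).
\item[Step 3: Concentrate.] One edge changes the value by at most $2$, so a
standard martingale bound turns expectations into exponential estimates
(Appendix \ref{app:Main}).
\end{description}

\subsection{Stability and the upper bound}\label{sec:Upper}

For $\mu>0$ and symmetric $\bM$, define
\begin{align}\label{eq:Barrier}
\bX_\mu(\bM)\equiv\arg\max_{\bX\in\PSD_1(n)}
\big\{\<\bM,\bX\>+\mu\log\det\bX\big\}\,.
\end{align}
The objective is strictly concave and tends to $-\infty$ at singular
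matrices. The maximizer is therefore unique, positive definite, and continuous
in $\bM$.

\begin{lemma}\label{lem:Barrier}
Let $\bX=\bX_\mu(\bM)$.
\begin{enumerate}
\item[$(a)$] $\SDP(\bM)\le\<\bM,\bX\>+\mu n$.
\item[$(b)$] For $i\ne j$, let $\bM'$ be obtained from $\bM$ by setting the
entries $(i,j)$ and $(j,i)$ to zero, and let $\bX'=\bX_\mu(\bM')$. Then
$|X_{ij}-X'_{ij}|\le|M_{ij}|/\mu$.
\end{enumerate}
\end{lemma}

If $M_{ij}$ is centered and independent of the other entries, it is
uncorrelated with $X'_{ij}$. By $(b)$, it then contributes at most
$\E M_{ij}^2/\mu$ to $\E\<\bM,\bX\>$. Summing gives the following.

\begin{theorem}\label{thm:Var}
Let $\bM$ be a symmetric $n\times n$ random matrix with zero diagonal, whose
entries $(M_{ij})_{i<j}$ are independent, centered and square integrable.
Then
\begin{align}
\E\,\SDP(\bM)\le2\Big(n\sum_{i\ne j}\E M_{ij}^2\Big)^{1/2}\,.
\end{align}
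\end{theorem}

Both statements are proved in Appendix \ref{app:Upper}. Theorem \ref{thm:ER}
shows that the constant $2$ is optimal.

\subsection{A local witness and the lower bounds}\label{sec:Lower}

Fix a sign $s\in\{+1,-1\}$ and an integer $L\ge1$. For each vertex $i$ of a
locally finite graph, define vectors $\bw_i,\bv_i$, indexed by the vertices,
by
\begin{align}\label{eq:Wave}
w_i(j)=\begin{cases}(s/\sqrt d)^{\dist(i,j)}&\text{if }\dist(i,j)\le L,\\
0&\text{otherwise,}\end{cases}
\qquad\qquad \bv_i=\frac{\bw_i}{\|\bw_i\|_2}\,.
\end{align}
For any numbers $\varphi_i\in[-1,1]$, the matrix
\begin{align}\label{eq:Witness}
X_{ij}=\varphi_i\varphi_j+\sqrt{1-\varphi_i^2}\,\sqrt{1-\varphi_j^2}\;
\<\bv_i,\bv_j\>
\end{align}
is a Gram matrix of unit vectors, so it is feasible. For Theorem \ref{thm:ER}
we take $\varphi_i=0$. For Theorem \ref{thm:Test} we take $\varphi_i$ to be
the sine of a small multiple of the sum of the labels at a large distance from
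$i$. Using the labels is legitimate, since we only want to bound the value of
the SDP.

\begin{proposition}\label{prop:Lower}
Let $G\sim\sG(n,a/n,b/n)$ with $d>0$.
\begin{enumerate}
\item[$(a)$] For $s\in\{+1,-1\}$,
$\displaystyle\ \liminf_{n\to\infty}\frac{\E\,\SDP(s\bAc)}{n\sqrt d}\ge
\frac{2d}{d+1}$.
\item[$(b)$] If $\lambda>1$ and $d\ge16$, then
$\displaystyle\ \liminf_{n\to\infty}\frac{\E\,\SDP(\bAc)}{n\sqrt d}\ge
2+\frac{\lambda}{160}\Big(1-\frac1\lambda\Big)^4-\frac3d$.
\end{enumerate}
\end{proposition}

The two parts are proved in Appendices \ref{app:Null} and \ref{app:Planted}.
To see where $\lambda=1$ comes from, suppose that the $\varphi_i$ have mean
square $t^2$. The rank-one term then gains about $(\lambda+\lambda^{-1})t^2$,
while shrinking the second term costs about $2t^2$.

\section{Other results and generalizations}\label{sec:Other}

\subsection{Estimation}

Theorem \ref{thm:Var} allows unequal variances, so it also applies to the
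noise in the hidden partition model. Consequently the optimizer carries
information about the labels. The proof is in Appendix \ref{app:Main}.

\begin{corollary}\label{cor:Overlap}
Let $G\sim\sG(n,a/n,b/n)$, under the assumptions of Theorem \ref{thm:Test}.
With probability at least $1-Ce^{-n/C}$, where $C=C(a,b)$, every maximizer
$\bX_*$ of $\SDP(\bAc)$ satisfies $\<\bx,\bX_*\bx\>\ge\gamma n^2/4$.
\end{corollary}

\subsection{Robustness}

In the proof of Theorem \ref{thm:Test}, both expected values are at distance
at least $\gamma n\sqrt d/4$ from the threshold of the test. Adding or deleting
$\gamma n\sqrt d/16$ edges changes the SDP value by at most half of that. The
theorem therefore remains true, with the same proof, when an adversary may
alter this many edges.

\appendix

\section{Proofs of Theorem \ref{thm:ER} and Theorem \ref{thm:Test} (main
theorems)}\label{app:Main}

Here we deduce the main results from Theorem \ref{thm:Var} and Proposition
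\ref{prop:Lower}.

\subsection{A concentration lemma}

The following is the usual Bernstein-type bound for the edge-exposure
martingale.

\begin{lemma}\label{lem:Conc}
Let $G$ have independent edges, with probabilities $p_e$ satisfying
$\sum_ep_e\le nd/2$. Let $S=S(G)$ change by at most $2$ when one edge is added
or deleted. Then, for $0\le t\le2\sqrt d$,
\[
\prob\big(|S-\E S|\ge t\,n\sqrt d\big)\le2e^{-nt^2/8}\,.
\]
\end{lemma}

\begin{proof}
Reveal the pairs $e$ one at a time. The increments of the Doob martingale of
$S$ have the form $(A_e-p_e)c_e$, where $c_e$ is determined by the past and
$|c_e|\le2$. Let $|z|\le1/2$. Since $e^y\le1+y+y^2$ for $|y|\le1$, the
conditional expectation of $\exp(z(A_e-p_e)c_e)$ is at most $1+4z^2p_e$. Hence
$\E e^{z(S-\E S)}\le e^{2z^2nd}$. Apply Markov's inequality with
$z=\pm t/(4\sqrt d)$.
\end{proof}

Feasible matrices satisfy $|X_{ij}|\le1$. So the lemma applies, conditionally
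on $\bx$, to $\SDP(\pm\bAc)$ and to $\SDP(\pm(\bA-\E[\bA|\bx]))$. By symmetry,
the conditional means of these variables do not depend on $\bx$.

\subsection{Proof of Theorem \ref{thm:ER}}

We have $\sum_{i\ne j}\E M_{ij}^2\le nd$, so Theorem \ref{thm:Var} gives
$\E\,\SDP(\bM)\le2n\sqrt d$. Since $\bA-\E\bA=\bAc+(d/n)\id$,
\begin{align}\label{eq:Shift}
\SDP\big(\pm(\bA-\E\bA)\big)=\SDP(\pm\bAc)\pm d\,.
\end{align}
By Proposition \ref{prop:Lower}$(a)$, for all large $n$,
\[
\frac1n\E\,\SDP(\bM)\ge2\sqrt d\,\frac d{d+1}-\frac\eps2\,.
\]
We may assume $\eps\le1$. Lemma \ref{lem:Conc} with $t=\eps/(2\sqrt d)$ now
gives \eqref{eq:ER}. The finitely many remaining values of $n$ are absorbed
in $C$. \qed

\subsection{Proof of Theorem \ref{thm:Test}}

The test compares $\SDP(\bAc)/(n\sqrt d)$ with $2+\gamma/4$. Under
$\sG(n,d/n)$ this variable has mean at most $2$, by Theorem \ref{thm:ER} and
\eqref{eq:Shift}. Under $\sG(n,a/n,b/n)$ we have $d\ge16$ and
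$3/d\le\gamma/4$, so Proposition \ref{prop:Lower}$(b)$ gives
\begin{align}\label{eq:PlantedMean}
\liminf_{n\to\infty}\frac{\E\,\SDP(\bAc)}{n\sqrt d}\ge
2+\lambda\gamma-\frac\gamma4\ge2+\frac{3\gamma}4\,.
\end{align}
The mean is thus at least $2+\gamma/2$ for $n\ge n_0(a,b)$. For such $n$,
Lemma \ref{lem:Conc} with $t=\gamma/4$ bounds each error probability by
$2e^{-n\gamma^2/128}$. Finally, $C$ can be chosen in terms of $a,b$ alone,
because $d\ge d_*$ implies $\gamma\ge12/d$. \qed

\subsection{Proof of Corollary \ref{cor:Overlap}}

Let $\bN=\bA-\E[\bA|\bx]$, so that
$\bAc=\bN+(\lambda\sqrt d/n)\,\bx\bx^{\sT}-(a/n)\id$. Conditionally on $\bx$,
Theorem \ref{thm:Var} gives $\E\,\SDP(\bN)\le2n\sqrt d$. By Lemma
\ref{lem:Conc} and \eqref{eq:PlantedMean}, with the stated probability,
\[
\SDP(\bN)\le\Big(2+\frac\gamma4\Big)n\sqrt d\,,\qquad
\SDP(\bAc)\ge\Big(2+\lambda\gamma-\frac\gamma2\Big)n\sqrt d\,.
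\]
On this event,
$(\lambda\sqrt d/n)\<\bx,\bX_*\bx\>\ge\SDP(\bAc)-\SDP(\bN)\ge
\lambda\gamma n\sqrt d/4$. \qed

\section{Proof of Theorem \ref{thm:Var} (upper bound)}\label{app:Upper}

\subsection{Proof of Lemma \ref{lem:Barrier}}

As $\bX\succ0$, its off-diagonal entries can be varied freely. The
off-diagonal entries of the gradient in \eqref{eq:Barrier} therefore vanish:
\begin{align}\label{eq:KKT}
\bL\equiv\bM+\mu\bX^{-1}\quad\text{is diagonal.}
\end{align}

\noindent$(a)$ We have $\bM\preceq\bL$. Hence every $\bZ\in\PSD_1(n)$
satisfies
\[
\<\bM,\bZ\>\le\<\bL,\bZ\>=\<\bL,\bX\>=\<\bM,\bX\>+\mu n\,.
\]

\noindent$(b)$ The matrix $\bD=\bX-\bX'$ has zero diagonal. Subtract the
relations \eqref{eq:KKT} for $\bM$ and $\bM'$, and take the scalar product
with $\bD$. The diagonal matrices drop out. Since
$(\bX')^{-1}-\bX^{-1}=(\bX')^{-1}\bD\bX^{-1}$, we obtain
\begin{align}\label{eq:Monotone}
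2M_{ij}D_{ij}=\mu\,\big\<(\bX')^{-1}-\bX^{-1},\bD\big\>=\mu\|\bK\|_F^2\,,
\qquad \bK\equiv\bX^{-1/2}\bD(\bX')^{-1/2}\,.
\end{align}
Write $y=X_{ij}$, $y'=X'_{ij}$ and $\bh_\pm=(\bfe_i\pm\bfe_j)/\sqrt2$.
Because $X_{ii}=X_{jj}=1$, we have $\<\bh_+,\bX\bh_-\>=0$ and
$\<\bh_\pm,\bX\bh_\pm\>=1\pm y$, and likewise for $\bX'$. Thus
\[
\bp_\pm=\frac{\bX^{1/2}\bh_\pm}{\sqrt{1\pm y}}
\qquad\text{and}\qquad
\bq_\pm=\frac{(\bX')^{1/2}\bh_\pm}{\sqrt{1\pm y'}}
\]
are two orthonormal pairs. Also $\<\bh_\pm,\bD\bh_\pm\>=\pm D_{ij}$. By
Bessel's inequality and the inequality of arithmetic and geometric means,
\begin{align*}
\|\bK\|_F^2&\ge\<\bp_+,\bK\bq_+\>^2+\<\bp_-,\bK\bq_-\>^2
=\frac{D_{ij}^2}{(1+y)(1+y')}+\frac{D_{ij}^2}{(1-y)(1-y')}\\
&\ge\frac{2D_{ij}^2}{\sqrt{(1-y^2)(1-y'^2)}}\ge2D_{ij}^2\,.
\end{align*}
With \eqref{eq:Monotone}, this gives $\mu D_{ij}^2\le M_{ij}D_{ij}$, which
implies the claim. \qed

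\subsection{Proof of Theorem \ref{thm:Var}}

Fix $i\ne j$ and let $\bX,\bX'$ be as in Lemma \ref{lem:Barrier}. The bounded
variable $X'_{ij}$ is independent of the centered variable $M_{ij}$. By part
$(b)$,
\[
\E\{M_{ij}X_{ij}\}=\E\{M_{ij}(X_{ij}-X'_{ij})\}\le\frac1\mu\,\E M_{ij}^2\,.
\]
Summing over $i\neq j$ and using part $(a)$,
\[
\E\,\SDP(\bM)\le\mu n+\frac1\mu\sum_{i\ne j}\E M_{ij}^2\,.
\]
It remains to take the infimum over $\mu>0$. \qed

\section{Proof of Proposition \ref{prop:Lower}$(a)$ (lower bound without
labels)}\label{app:Null}

\subsection{Reduction to a tree}

Consider the branching process in which a vertex with label $x$ has
independently ${\rm Poisson}(a/2)$ children with label $x$ and
${\rm Poisson}(b/2)$ children with label $-x$. Give two roots $o,o'$ uniform
labels with correlation
\[
\E\{x_ox_{o'}\}=\theta\equiv\frac{a-b}{a+b}=\frac\lambda{\sqrt d}\,.
\]
Given these labels, grow the process independently from each root. Join $o$ to
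$o'$ by an edge, and call the resulting labelled tree $\cT$.

\begin{lemma}\label{lem:Tree}
Fix $s,L$ and an integer $\ell$. Let $\varphi_i$ be a fixed function of the
rooted labelled ball of radius $\ell$ around $i$, up to isomorphism, which
changes sign when all labels are flipped. Define $\bX(G)$ and $\bX(\cT)$ by
\eqref{eq:Witness}. Then
\[
\lim_{n\to\infty}\frac1n\E\<\bAc,\bX(G)\>=d\;\E X_{oo'}(\cT)\,.
\]
\end{lemma}

\begin{proof}
This is the standard local approximation of the model by a tree, as in
\cite{MNS15}. By exchangeability of the vertices,
\begin{align}\label{eq:Exch}
\frac1n\E\<\bAc,\bX\>=(n-1)\,\prob(A_{12}=1)\,\E[X_{12}|A_{12}=1]
-\frac{(n-1)d}n\,\E X_{12}-\frac dn\,.
\end{align}
Condition on $x_1,x_2,A_{12}$. Explore the graph from vertices $1$ and $2$ to
depth $\max(L,\ell)$, ignoring the pair $\{1,2\}$. Suppose that a bounded
number of vertices have been seen. The next vertex then has
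${\rm Bin}(n/2-O(1),a/n)$ new neighbors with its own label and
${\rm Bin}(n/2-O(1),b/n)$ with the opposite label. It has an additional edge
to a vertex already seen with probability $O(1/n)$. So the two explored
neighborhoods converge in total variation to two disjoint, independent copies
of the branching process, started from $x_1$ and $x_2$ and cut at that depth.
Together with $A_{12}$ they determine $X_{12}\in[-1,1]$.

We have $n\,\prob(A_{12}=1)\to d$ and $\E[x_1x_2|A_{12}=1]\to\theta$. Hence
the first term of \eqref{eq:Exch} tends to $d\,\E X_{oo'}(\cT)$. Without
conditioning, $A_{12}=0$ with probability tending to one, and $x_1,x_2$ are
asymptotically independent and uniform. In the limit, $\bv_1$ and $\bv_2$ then
have disjoint supports, while $\varphi_1$ and $\varphi_2$ are independent and
centered. Thus $\E X_{12}\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Lower}$(a)$}

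Let $Z_k$ be the number of vertices of $\cT$ at distance $k$ from the set
$\{o,o'\}$, so that $Z_0=2$ and $\E Z_k=2d^k$. Put
\[
W_L=\sum_{k=0}^Ld^{-k}Z_k\,,\qquad \rho_L=\frac{W_{L-1}}{W_L}\in(0,1]\,.
\]
A vertex counted by $Z_k$ is at distance $k$ from one root and $k+1$ from the
other. Therefore
\[
s\<\bw_o,\bw_{o'}\>=\frac{W_{L-1}}{\sqrt d}\,,\qquad
\|\bw_o\|_2^2+\|\bw_{o'}\|_2^2=W_L+\frac{W_{L-1}}d\le\frac{d+1}d\,W_L\,.
\]
Since $2\|\bw_o\|_2\|\bw_{o'}\|_2\le\|\bw_o\|_2^2+\|\bw_{o'}\|_2^2$, it
follows that
\begin{align}\label{eq:EdgeBound}
s\sqrt d\,\<\bv_o,\bv_{o'}\>\ge\frac{2d}{d+1}\,\rho_L\,.
\end{align}
The logarithms of the $\rho_L$ telescope. By $1-\rho\le\log(1/\rho)$ and
Jensen's inequality, for every $K\ge1$,
\[
\sum_{L=1}^K\E(1-\rho_L)\le\E\log\frac{W_K}2\le\log\frac{\E W_K}2
=\log(K+1)\,.
\]
Dividing by $K$ and letting $K\to\infty$, we get
\begin{align}\label{eq:Growth}
\inf_{L\ge1}\E(1-\rho_L)=0\,.
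\end{align}
Now use $\SDP(s\bAc)\ge s\<\bAc,\bX(G)\>$ and Lemma \ref{lem:Tree} with
$\varphi_i=0$. Part $(a)$ follows from \eqref{eq:EdgeBound} and
\eqref{eq:Growth}. \qed

\section{Proof of Proposition \ref{prop:Lower}$(b)$ (lower bound with
labels)}\label{app:Planted}

Throughout this appendix $\lambda>1$, $d\ge16$ and $s=+1$. Set
\[
\eta=\frac2{a-b}=\frac1{\lambda\sqrt d}\le\frac14\,,\qquad
m=\sqrt{1-\lambda^{-2}}\,.
\]

\subsection{Moments of the Kesten--Stigum martingale}

Let $Y_\ell$ be $m\eta^\ell$ times the sum of the labels in generation $\ell$
of the branching process rooted at $o$. Write $\E_+$ for expectation given
$x_o=+1$. Flipping the label of the root changes the law of $(Y_\ell)$ to that
of $(-Y_\ell)$.

\begin{lemma}\label{lem:KS}
The sequence $Y_\ell$ converges almost surely to a limit $Y$, with
\[
\E_+Y=m\,,\qquad\E_+Y^2=1\,,\qquad\E_+Y^4\le48\,.
\]
\end{lemma}

\begin{proof}
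The labels of the children of a vertex with label $x$ have expected sum
$x/\eta$. So $Y_\ell$ is a martingale, and $Y_0=m$ under $\E_+$. Splitting at
the first generation shows that $Y_{\ell+1}$ is compound Poisson. Its $r$-th
cumulant is $\eta^r\,\frac{a+(-1)^rb}2\,\E_+Y_\ell^r$. In particular
\[
\kappa_2=\lambda^{-2}\,\E_+Y_\ell^2\,,\qquad
\kappa_4=\lambda^{-4}d^{-1}\,\E_+Y_\ell^4\,.
\]
Thus $\E_+Y_{\ell+1}^2=m^2+\lambda^{-2}\E_+Y_\ell^2$, and these second moments
increase to $1$. The fourth central moment is $3\kappa_2^2+\kappa_4$. Using
$(y+z)^4\le8(y^4+z^4)$ and $m^2+\lambda^{-2}=1$,
\[
\E_+Y_{\ell+1}^4\le8\Big(m^4+3\lambda^{-4}+\frac1d\,\E_+Y_\ell^4\Big)
\le24+\frac12\,\E_+Y_\ell^4\,.
\]
By induction $\E_+Y_\ell^4\le48$ for all $\ell$. The martingale therefore
converges almost surely and in $L^4$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Lower}$(b)$}

Let $t=(1-\lambda^{-1})/\sqrt{80}$. For $\ell\ge1$, use the witness
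\eqref{eq:Witness} with
\[
\varphi_i=\sin(tu_i)\,,\qquad
u_i=m\eta^\ell\sum_{j:\,\dist(i,j)=\ell}x_j\,.
\]
Let $Y'_\ell$ and $Y'$ denote the martingale and its limit for the process
rooted at $o'$. On $\cT$, as $\ell\to\infty$,
\[
u_o=Y_\ell+\eta Y'_{\ell-1}\to U\equiv Y+\eta Y'\,,\qquad
u_{o'}=Y'_\ell+\eta Y_{\ell-1}\to U'\equiv Y'+\eta Y\,.
\]
Apply Lemma \ref{lem:Tree} and \eqref{eq:EdgeBound}, and note that
$F\rho_L\ge F-(1-\rho_L)$ for $F\in[0,1]$. Optimize over $L$ using
\eqref{eq:Growth}, and then let $\ell\to\infty$ by bounded convergence. This
gives
\begin{align}\label{eq:TwoTerms}
\liminf_{n\to\infty}\frac{\E\,\SDP(\bAc)}{n\sqrt d}\ge
\sqrt d\;\E\{\sin(tU)\sin(tU')\}
+\frac{2d}{d+1}\,\E\big|\cos(tU)\cos(tU')\big|\,.
\end{align}

\paragraph{The cosine term.}
For real $y,z$ we have
$\cos y\cos z=\frac12[\cos(y-z)+\cos(y+z)]\ge1-(y^2+z^2)/2$. Moreover
$\E U^2=\E U'^2=1+\eta^2+2\eta\theta m^2\le1+3/d$. As $t^2\le1/80$,
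\begin{align}\label{eq:Cos}
\frac{2d}{d+1}\,\E\big|\cos(tU)\cos(tU')\big|\ge
\frac{2d}{d+1}\Big(1-t^2-\frac{3t^2}d\Big)\ge2-2t^2-\frac3d\,.
\end{align}

\paragraph{The sine term.}
Put $f(r)=\E_+\cos(rY)$ and $g(r)=\E_+\sin(rY)$. Given the labels of the
roots, $Y$ and $Y'$ are independent. Hence
$\E\cos(r(Y\mp Y'))=f(r)^2\pm\theta g(r)^2$. With $t_\pm=(1\pm\eta)t$,
\begin{align}
\E\{\sin(tU)\sin(tU')\}
&=\frac12\,\E\big\{\cos(t_-(Y-Y'))-\cos(t_+(Y+Y'))\big\}\nonumber\\
&=\frac{f(t_-)^2-f(t_+)^2}2+\theta\,\frac{g(t_-)^2+g(t_+)^2}2\,.
\label{eq:SinExact}
\end{align}
By Lemma \ref{lem:KS}, $\E_+|Y|^3\le\sqrt{48}<7$. Taylor's formula then gives,
for $r\ge0$,
\[
f(r)\ge1-\frac{r^2}2\,,\qquad|f'(r)+r|\le8r^3\,,\qquad
|g(r)-mr|\le\frac76r^3\,.
\]
Since $|f|\le1$ and $m\le1$, we deduce $-f(r)f'(r)\ge r-9r^3$ and
$g(r)^2\ge m^2r^2-\frac73r^4$. From $\eta\le1/4$ we have $t_+^3\le2t^3$ and
$(t_-^4+t_+^4)/2\le\frac32t^4$. Therefore
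\begin{align*}
\frac{f(t_-)^2-f(t_+)^2}2&\ge\int_{t_-}^{t_+}(r-9r^3)\,{\rm d}r
\ge2\eta t^2-36\eta t^4\,,\\
\frac{g(t_-)^2+g(t_+)^2}2&\ge m^2t^2-4t^4\,.
\end{align*}
Substitute these bounds in \eqref{eq:SinExact}, and recall that
$\eta\sqrt d=\lambda^{-1}$, $\theta\sqrt d=\lambda$ and
$\lambda m^2=\lambda-\lambda^{-1}$. We get
\begin{align}\label{eq:Sin}
\sqrt d\;\E\{\sin(tU)\sin(tU')\}\ge(\lambda+\lambda^{-1})\,t^2
-40\lambda t^4\,.
\end{align}

By \eqref{eq:Cos} and \eqref{eq:Sin}, the right-hand side of
\eqref{eq:TwoTerms} is at least
\[
2+\lambda\Big(1-\frac1\lambda\Big)^2t^2-40\lambda t^4-\frac3d
=2+\frac\lambda{160}\Big(1-\frac1\lambda\Big)^4-\frac3d\,,
\]
which is the bound in part $(b)$. \qed

\end{document}
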